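\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Fr}{\operatorname{Frieze}}
\newcommand{\YF}{\operatorname{YFrieze}}

\title{$\mathbf{Y}$-frieze patterns of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify and count the $\Y$-frieze patterns of every finite Dynkin type. In types $D_n$, $E_6$, $E_7$ and $E_8$ we prove that each of them is the image of a frieze pattern under the ensemble map, extending the type $A$ theorem of Tsang--Wilson and Short--Zabolotskii. We obtain closed formulas in types $B_n$, $C_n$ and $D_n$, the numbers $868$, $3945$, $26952$ and $112$ in types $E_6$, $E_7$, $E_8$ and $F_4$, and the list of all finite types in which the ensemble map is surjective.
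\end{abstract}
\maketitle

\section{Introduction}

A frieze pattern in the sense of Coxeter \cite{Cox} is a strip of positive integers in which every diamond
\[\begin{matrix}&N&\\W&&E\\&S&\end{matrix}\]
satisfies $WE=1+NS$. Conway and Coxeter \cite{CC} matched the patterns having $n$ nontrivial rows with the triangulations of an $(n+3)$-gon.

Through the cluster algebras of Fomin and Zelevinsky \cite{FZ}, these patterns became the type $A_n$ case of a notion attached to any Cartan matrix \cite{ARS}. The friezes of all finite types have since been counted. Fontaine and Plamondon \cite{FP} treated $B_n$, $C_n$, $D_n$ and $G_2$, Cuntz and Plamondon \cite[Appendix B]{BFGST} treated $E_6$ and $F_4$, and Zhang \cite{Zh} treated $E_7$ and $E_8$.

The rule $WE=(1+N)(1+S)$ leads instead to the $\Y$-frieze patterns of de Saint Germain \cite{dSG}, which are the positive integer solutions of Zamolodchikov's $\Y$-system. They too are defined for any Cartan matrix $\Gamma$. In \cite{dSG} they are shown to be finite in number in finite type, they are counted in rank $2$, and they are linked to friezes by the \emph{ensemble map}
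\[p:\Fr(\Gamma)\longrightarrow\YF(\Gamma).\]
De Saint Germain conjectured that $p$ is surjective in type $A$. He also noted that it is not surjective in type $C_2$, and proposed studying its behaviour in general.

The conjecture was checked for $A_3$ and $A_4$ by Matsuzaki and Resnick \cite{MR}. It was then proved independently by Tsang and Wilson \cite{TW} and by Short and Zabolotskii \cite{SZ}, and \cite{TW} counts the $\Y$-friezes of type $A_n$. To our knowledge, no other type of rank greater than $2$ has been treated.

Here we settle all the remaining finite types. Section \ref{prelim} collects definitions and known results. In Section \ref{equiv} we describe and count the fibres of $p$, and in Section \ref{class} we prove surjectivity.

Let $T_{2,q,r}$ be the tree formed by three paths, with $2$, $q$ and $r$ vertices, glued at a common endpoint. Thus $D_n=T_{2,n-2,2}$ and $E_n=T_{2,n-3,3}$. We have three \textbf{main results}.

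\begin{maintheorem}{A}[Theorem \ref{main}]\label{A}
For all $q,r\ge2$, the map $p$ is surjective in type $T_{2,q,r}$. In particular, it is surjective in types $D_n$, $E_6$, $E_7$ and $E_8$.
\end{maintheorem}

\begin{maintheorem}{B}[Corollary \ref{count}]\label{B}
For $n\ge4$, the number of $\Y$-frieze patterns of type $D_n$, and also of type $B_{n-1}$, is
\[
\delta_n:=\begin{cases}
\frac12\binom{2n}{n},&\text{if $n$ is odd};\\[.6em]
\frac12\binom{2n}{n}-\frac23\binom{3n/2}{n/2},&\text{if $n\equiv2\pmod4$};\\[.6em]
\frac12\binom{2n}{n}-\frac23\binom{3n/2}{n/2}-\frac45\binom{5n/4}{n/4},&\text{if $n\equiv0\pmod4$}.
\end{cases}
\]
For $n\ge2$, the number of type $C_n$ is
\[
\gamma_n:=\begin{cases}
\binom{2n}{n}-\binom{\lfloor3n/2\rfloor}{n},&\text{if $n$ is odd};\\[.6em]
\binom{2n}{n}+\binom{3n/2}{n}+\binom{\lfloor5n/4\rfloor}{n},&\text{if $n$ is even}.
\end{cases}
\]
In types $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ the numbers are $868$, $3945$, $26952$, $112$, $21$.
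\end{maintheorem}

\begin{maintheorem}{C}[Corollary \ref{onto}]\label{C}
The connected finite types in which $p$ is surjective are exactly $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $B_3$, and $C_n$ with $n$ odd.
\end{maintheorem}

The rank $2$ values $\gamma_2=10$ and $\delta_4=21$ are already known \cite{dSG}. The numbers in types $E$ and $F$ rely on the enumerations of friezes in \cite{BFGST,Zh}, while Theorems \ref{A} and \ref{C} do not. Theorem \ref{A} also covers infinitely many types that are not finite, including $\widetilde E_7$ and $\widetilde E_8$. It does not extend to all trees (Example \ref{star}), and we leave the other trees open.

The plan of lifting a $\Y$-frieze to a rational frieze and then rescaling is that of Short and Zabolotskii, and our starting point, Lemma \ref{arm}, is a divisibility property proved in type $A$ by Tsang and Wilson. The new difficulty is the branch vertex. The three arms can be lifted separately, but the lifts must be made to agree there and to be integral at the same time. We do this one prime at a time, using neither periodicity nor induction on the rank.

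\section{Preliminaries and definitions}\label{prelim}

Let $\Gamma$ be a finite tree. Assign to each vertex $i$ one of the sets $\Lambda_i\in\{\Z,\Z+\frac12\}$, so that adjacent vertices $i\sim j$ receive different sets.

\begin{definition}[Frieze patterns and $\Y$-frieze patterns]
A \textbf{frieze pattern} of type $\Gamma$ is a family of positive integers $f_i(t)$, $t\in\Lambda_i$, such that
\[f_i(t-\hf)f_i(t+\hf)=1+\prod_{j\sim i}f_j(t)\qquad(t\in\Lambda_i+\hf).\]
A \textbf{rational frieze} is a solution in positive rationals. A \textbf{$\Y$-frieze pattern} of type $\Gamma$ is a family of positive integers $y_i(t)$, $t\in\Lambda_i+\frac12$, such that
\[y_i(t-\hf)y_i(t+\hf)=\prod_{j\sim i}\bigl(1+y_j(t)\bigr)\qquad(t\in\Lambda_i).\]
The ensemble map is given by $p(f)_i(t)=\prod_{j\sim i}f_j(t)$. Friezes with the same image are \textbf{$\Y$-equivalent}.
\end{definition}

Up to a shift of the rows, these are the definitions of \cite{dSG}. The patterns of types $B_n$, $C_n$, $F_4$, $G_2$ are those of types $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$ that are invariant under the diagram automorphism of order $2$, $2$, $2$, $3$. The naming of $B_n$ and $C_n$ is that of \cite{FP}.

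\subsection*{Continuants}
Given a sequence $(a_j)$ indexed by $\Z$ or $\Z+\frac12$, choose plane vectors with $\det(v_j,v_{j+1})=1$ and $v_{j-1}+v_{j+1}=a_jv_j$. Put $[i,j]=\det(v_i,v_j)$. The recurrence and the Pl\"ucker relation give
\begin{align}
a_j[i,j]&=[i,j-1]+[i,j+1],\label{rec}\\
1&=[i,j][i+1,j+1]-[i,j+1][i+1,j],\label{dia}\\
a_j&=[i,j-1][i+1,j+1]-[i,j+1][i+1,j-1].\label{plu}
\end{align}
For $i<j$, the number $[i,j]$ is the continuant of the \emph{entries} $a_{i+1},\dots,a_{j-1}$. We write
\[K_\ell(t)=\bigl[t-\tfrac{\ell+1}2,\ t+\tfrac{\ell+1}2\bigr]\]
for the continuant with $\ell$ entries centred at $t$, so that $K_{-1}=0$, $K_0=1$ and $K_1=a$. When $\ell$ is odd, its first, third, \dots, last entries are its \emph{leading entries}. A \emph{mixed product} is a product $a_ia_j$ with $i-j$ odd.

By Euler's rule, a continuant is the signed sum of the products obtained by striking out disjoint pairs of adjacent entries. This gives the following, over any commutative ring.

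\begin{lemma}\label{euler}
\begin{enumerate}
\item For even $\ell$, $K_\ell(t)$ is an integer polynomial in the mixed products of its entries, with constant term $(-1)^{\ell/2}$.
\item For odd $\ell$, $K_\ell(t)$ is a linear combination of its leading entries, whose coefficients are integer polynomials in these mixed products. If every leading entry except the first is zero, then $K_\ell(t)$ equals the first entry up to sign.
\end{enumerate}
\end{lemma}

To \emph{rescale} $(a_j)$ is to multiply its terms alternately by $\lambda$ and $\lambda^{-1}$, where $\lambda\in\mathbb Q_{>0}$. This fixes $K_\ell$ for even $\ell$. For odd $\ell$, it multiplies $K_\ell(t)$ by the same factor as its leading entries.

\subsection*{The trees $T_{2,q,r}$}
Call the branch vertex $o$, and take $\Lambda_o=\Z$. The three paths are the \emph{arms}, of \emph{lengths} $2,q,r$. The leaf of the first is called $*$, and the other two are the \emph{main arms}. An arm is even or odd according to its length. We number the vertices of the arm of length $q$ by $1,\dots,q$, from its leaf to $o$, and use primes for the arm of length $r$.

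For a rational frieze $f$, put $x=f_o$, $c=f_*$ and $a=f_1$. By \eqref{dia} we have $f_\ell=K_\ell$ for $\ell\le q$, and in particular $K_q=K'_r=x$. Writing $e=K_{q-1}$ and $e'=K'_{r-1}$, we have
\begin{equation}\label{pf}
p(f)_*=x,\qquad p(f)_o=c\,e\,e',\qquad p(f)_\ell=K_{\ell-1}K_{\ell+1}\quad(1\le\ell<q).
\end{equation}
If $q$ is even, we \emph{rescale the arm} by rescaling $a$ and dividing $c(s)$ by the factor that $e(s)$ acquires. The result is a rational frieze with the same image under $p$.

\subsection*{Known results}
We use dissections of a polygon, and of a once-punctured polygon in which the puncture counts as a vertex. Arcs ending at the puncture are \emph{spokes}. The \emph{quiddity} of a triangulation lists the number of corners of triangles at each boundary vertex.

Let $P$ be a dissection into quadrilaterals or into hexagons. Colour its vertices so that each edge has a black and a white end, with the even boundary vertices white. The \emph{even refinement} of $P$ is the triangulation obtained by joining the white vertices of each face, by a diagonal or a triangle. The \emph{odd refinement} uses the black vertices instead. Such refinements also appear in work of Andritsch \cite{And}.

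\begin{theorem}[\cite{TW}; see also \cite{SZ}]\label{typeA}
In type $A_n$ the map $p$ is surjective. Each fibre is either a single triangulation of the $(n+3)$-gon, or consists of the two refinements of a quadrangulation or of a hexangulation. Their quiddities then differ by a rescaling with $\lambda=2$ or $\lambda=3$, respectively.
\end{theorem}

In type $D_n$, the rows $K_1,\dots,K_{n-2}$ record the values of a frieze on the arcs between boundary vertices of the punctured $n$-gon. The other two rows record its values on the plain and notched spokes, and the tag alternates along each of these rows.

\begin{theorem}[{\cite[Section 3]{FP}}]\label{typeD}
The friezes of type $D_n$ correspond bijectively to the pairs $(T,d)$, where $T$ is a triangulation of the punctured $n$-gon with $m\ge1$ spokes and $d\mid m$. The frieze has value $1$ on the arcs of $T$ joining distinct boundary vertices, $d$ on the spokes of $T$, and $m/d$ on their notched versions. All its other values exceed $1$.
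\end{theorem}

By the Ptolemy relation, the row $a$ of $(T,d)$ is the quiddity of $T$. Removing ears one at a time shows that $a$ determines $T$.

In any finite type, the entries of a frieze are the values of the cluster variables, and we count entries as cluster variables, that is, up to periodicity. Type $E_7$ has ten in each row.

\begin{theorem}\label{typeE}
\begin{enumerate}
\item \textup{\cite{GM}} Let $v$ be a cluster variable in row $i$ of a Dynkin diagram $\Gamma$. Setting $v=1$ identifies the other variables compatible with $v$ with those of $\Gamma\setminus i$, and the friezes with $f(v)=1$ with the friezes of type $\Gamma\setminus i$. Any two variables of value $1$ are compatible.
\item \textup{\cite{BFGST,Zh}} There are $868$, $4400$, $26952$, $112$ friezes of types $E_6$, $E_7$, $E_8$, $F_4$.
\item \textup{(2) and \cite[Theorem C]{GM}} A frieze of connected simply laced finite type with no entry $1$ has type $E_8$, or type $D_n$ with $n$ composite.
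\end{enumerate}
\end{theorem}

By (1) and (3), every frieze of type $E_7$ contains a $1$, and every frieze of type $E_6$ contains at least two.

\section{$\Y$-equivalent frieze patterns}\label{equiv}

\begin{proposition}\label{fibre}
Two friezes of type $T_{2,q,r}$ are $\Y$-equivalent if and only if they differ by rescalings of the even main arms. In particular, $p$ is injective in types $E_6$ and $E_8$.
\end{proposition}

\begin{proof}
By \eqref{pf}, the image $p(f)$ determines $x$ and the products $a_ja_{j+1}$. So it determines $a$ up to rescaling, and for odd $q$ the equality $K_q=x$ fixes the scale. The same holds for $a'$, and then $c=p(f)_o/(ee')$. The converse was noted after \eqref{pf}.
\end{proof}

\subsection*{Types $D_n$ and $C_n$}
In type $D_n$, the row $a$ determines a rational frieze up to rescaling the main arm of length $2$. Hence $(T,d)$ and $(\overline T,\overline d)$ are $\Y$-equivalent exactly when their quiddities are equal ($n$ odd) or differ by a rescaling ($n$ even). The next lemma is the punctured analogue of the description of the fibres in Theorem \ref{typeA}.

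\begin{lemma}\label{refine}
Let $n$ be even, let $\pi\in\{2,3\}$, and let $T$ be a triangulation of the punctured $n$-gon with quiddity $a$. Then $\pi\mid a_i$ for all even $i$ if and only if $T$ is the even refinement of a $2\pi$-angulation $P$. In this case $P$ is unique, and its odd refinement has quiddity $a_i/\pi$ at even $i$ and $\pi a_i$ at odd $i$.
\end{lemma}

\begin{proof}
If $P$ has $P(i)$ corners at $i$, then its even refinement $T$ has $\pi P(i)$ corners at even $i$ and $P(i)$ at odd $i$. For the odd refinement the parities are exchanged. The puncture is white exactly when $T$ has a spoke ending at an odd vertex, and $P$ is recovered by deleting the arcs with two white ends. So $P$ is unique.

Conversely, suppose that $\pi\mid a_i$ for all even $i$. Lift $T$ to the universal cover, which has vertex set $\Z\cup\{\infty\}$. The dual graph is a tree, so we can map the lift into the Farey tessellation, as in \cite{MOT}. Each vertex then carries a vector of $\Z^2$, up to sign. The ends of an edge carry a basis $v,w$, the vertices opposite an interior edge carry $v+w$ and $v-w$, and $v_{i-1}+v_{i+1}=a_iv_i$ for suitable signs.

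The vectors at the odd vertices therefore all span one line $L\subset\mathbb F_\pi^2$. Call a vertex black if its vector lies in $L$, and white otherwise. No edge has two black ends, so the even vertices are white and every edge with two white ends is interior. The colouring is invariant under deck transformations, since $n$ is even.

If $\pi=2$, the vertices of a triangle occupy all three lines of $\mathbb F_2^2$, so exactly one is black. If $\pi=3$, then $v,w,v+w,v-w$ occupy all four lines of $\mathbb F_3^2$, so an edge with two white ends has one black and one white opposite vertex. Deleting the edges with two white ends thus leaves quadrilaterals in the first case and hexagons in the second, and $T$ is the even refinement of this dissection.
\end{proof}

Let $F=1+zF^{k+1}$ be the generating function of $(k+2)$-angulations of polygons, by number of faces. Lagrange inversion gives
\begin{equation}\label{raney}
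[z^i]F^b=\frac{b}{(k+1)i+b}\binom{(k+1)i+b}{i}.
\end{equation}

\begin{lemma}\label{punct}
The punctured $n$-gon has $(k+2)$-angulations only if $n=k\rho$ for an integer $\rho$. It then has $k\binom{(k+1)\rho-j-1}{\rho-j}$ of them with $j$ spokes, and $\frac{k}{k+1}\binom{(k+1)\rho}{\rho}$ in all.
\end{lemma}

\begin{proof}
We count as \cite{FP} does for $k=1$. The $j$ faces at the puncture have $kj$ sides that are not spokes. Each of these cuts off a $(k+2)$-angulated polygon, possibly with no faces. If there are $\rho$ faces in total, then $n=kj+k(\rho-j)=k\rho$. Marking one spoke shows that the number sought is $\frac nj[z^{\rho-j}]F^{kj}$. Now apply \eqref{raney} and sum over $1\le j\le\rho$.
\end{proof}

\begin{proposition}\label{Dcount}
The friezes of type $D_n$ form $\delta_n$ classes under $\Y$-equivalence.
\end{proposition}

\begin{proof}
For odd $n$ the classes are the triangulations, and there are $\frac12\binom{2n}n$ of them.

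Let $n$ be even, and let $g(T)$ be the greatest common divisor of the $a_i$ with $i$ even. The $n$ triangles have $3n$ corners, at least one of them at the puncture. Hence $\frac n2(g(T)+1)<3n$, that is, $g(T)\le4$. If $g(T)>1$, then Lemma \ref{refine} gives a triangulation in the same class with smaller $g$. Rescaling by $\lambda\ne1$ changes $g$, so each class contains exactly one triangulation with $g=1$.

The triangulations with $g\in\{2,4\}$ correspond to quadrangulations, and those with $g=3$ to hexangulations. Subtracting their numbers, given by Lemma \ref{punct}, yields $\delta_n$.
\end{proof}

\begin{proposition}\label{Ccount}
Exactly $\gamma_n$ of the $\Y$-equivalence classes of type $A_{2n-1}$ are stable under the diagram automorphism. For odd $n$ each stable class contains an invariant frieze, while for even $n$ some stable class contains none.
\end{proposition}

\begin{proof}
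The automorphism acts as the half-turn of the $(2n+2)$-gon, which fixes $\binom{2n}n$ triangulations \cite[Section 4]{FP}. By Theorem \ref{typeA}, the stable classes of size two correspond to the centrally symmetric quadrangulations and hexangulations. Let $S$ be their total number.

If $n$ is odd, the half-turn preserves the parity of vertices, so it fixes both refinements. If $n$ is even, it exchanges them. Hence there are $\binom{2n}n+(-1)^nS$ stable classes.

To find $S$, let $k\in\{2,4\}$ divide $2n$, and put $i=\lfloor n/k\rfloor$. A centrally symmetric $(k+2)$-angulation has $2n/k$ faces. If $k\mid n$ it has a diameter, and we put $b=1$. Otherwise it has a central face, and we put $b=k/2+1$. In both cases $(k+1)i+b=n+i+1$. Marking one of the $b$ antipodal pairs of vertices of the diameter or central face, we count
\[\frac{n+1}{b}\,[z^i]F^b=\binom{n+i}{n}\]
such dissections. This gives $\gamma_n$, and shows that $S>0$.
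\end{proof}

\subsection*{Type $E_7$}
Here $q=4$ and $r=3$. Rescaling the even main arm by $\lambda$ replaces $f$ by $\lambda^wf$. The \emph{weight} $w$ alternates between $1$ and $-1$ along the rows $K_1$, $K_3$ and $c$, and vanishes on the other four rows. A \emph{double} is a pair $(f,2^wf)$ of friezes, both integral.

\begin{lemma}\label{two}
Every $\Y$-equivalence class of type $E_7$ is a single frieze or a double.
\end{lemma}

\begin{proof}
Let $g_\pm$ be the greatest common divisor of the values of $f$ in weight $\pm1$, and put $N=g_+g_-$. Then $\lambda^wf$ is integral exactly when $\lambda g_+$ is an integer dividing $N$. Now $N$ divides every mixed product, so $x=K_4\equiv1\pmod N$ by Lemma \ref{euler}. It also divides $c(s)c(s+1)=1+x(s+\frac12)$. Hence $N\mid2$.
\end{proof}

\begin{lemma}\label{one}
In every double of type $E_7$, some variable of weight $0$ has value $1$.
\end{lemma}

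\begin{proof}
Suppose that $(f,\overline f)$ is a counterexample. Note that $f$ is even in weight $-1$ and $\overline f$ is even in weight $1$. The values in row $K_2$ are odd, and so they are at least $3$.

Neither frieze has a $1$ in row $K_3$. Indeed, if $K_3(t)=1$ and $k=K_2(t-\frac12)$, then
\[3k\le K_2(t-\hf)K_2(t+\hf)=1+a_t\le2+k,\]
which is impossible. So every $1$ lies in row $K_1$ or row $c$.

Let $A,\overline A\subset\Z/10$ be the positions of the $1$s in row $K_1$ of $f$ and of $\overline f$. The two sets lie in opposite parity classes. No element of $A$ is adjacent to an element of $\overline A$, since this would give a $1$ in row $K_2$.

If $f$ has a $1$ in row $c$, then it restricts to a frieze of type $A_6$, so it has seven $1$s, at most five of them in row $c$. Otherwise it has a $1$ in row $K_1$ and restricts to type $E_6$, so it has at least three $1$s, all in row $K_1$. Thus either $|A|\ge3$, or $|A|=2$ and $f$ equals $1$ on all five variables of weight $1$ in row $c$. The corresponding statement holds for $\overline f$.

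Three positions of equal parity in $\Z/10$ have at least four neighbours, so $|A|\ge3$ would force $|\overline A|\le1$, and vice versa. Hence $|A|=|\overline A|=2$. But then $c(s)c(s+1)=2$, so $x=1$, a contradiction.
\end{proof}

\begin{proposition}\label{Ecount}
There are $455$ doubles of type $E_7$. Hence there are $3945$ classes.
\end{proposition}

\begin{proof}
Deleting a row of weight $0$ leaves a diagram with an induced weight, so doubles make sense there too. For such a diagram $\Delta$, and for $E_7$ itself, put
\[\Phi_\Delta(z)=\sum_{(f,\,2^wf)}z^{\#\{v\,:\,w(v)=0,\ f(v)=1\}}.\]
This is multiplicative over connected components. Counting doubles with a marked $1$ of weight $0$, and using Theorem \ref{typeE}(1), we get
\begin{equation}\label{deriv}
\frac{d}{dz}\Phi_{E_7}(z)=10\sum_{i}\Phi_{E_7\setminus i}(z),
\end{equation}
where $i$ runs over the four rows of weight $0$. We claim that the terms are as follows.
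\[
\begin{array}{c|c|c}
\text{row }i&E_7\setminus i&\Phi_{E_7\setminus i}\\\hline
x&A_1\times A_3\times A_2&1\cdot3z\cdot5z^2\\
K'_2&A_5\times A_1&12z^2\cdot2z\\
K_2&A_1\times D_5&1\cdot(35z^3+10z)\\
K'_1&D_6&56z^3+12z+2
\end{array}
\]

\emph{Type $A$.} The weight vanishes on the last factor in each of the first two lines. There we count all friezes, and obtain $5z^2$ for $A_2$ and $2z$ for $A_1$. On the other factors $A_{2k-1}$, the weight is $\pm1$ on the diagonals joining vertices of equal parity, and $0$ on the rest. By Theorem \ref{typeA}, the doubles correspond to the quadrangulations of the $(2k+2)$-gon, and the $1$s of weight $0$ are their $k-1$ diagonals. This gives $1$, $3z$ and $12z^2$ for $k=1,2,3$.

\emph{Type $D_5$.} Up to a global sign, the weight is $1$ on plain spokes, $-1$ on notched spokes, and $0$ elsewhere. The doubles are the pairs $(T,d),(T,2d)$ with $2d\mid m$, and each has $5-m$ entries $1$ of weight $0$. There are $35$ triangulations with $m=2$, giving one double each, and $5$ with $m=4$, giving two each.

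\emph{Type $D_6$.} The weight is $\pm1$ on the arcs between boundary vertices of equal parity and on one of the two rows of spokes, and $0$ elsewhere. By Lemma \ref{refine}, the triangulations underlying a double are the two refinements of a quadrangulation $P$. If $P$ has $j$ spokes, then one refinement $T$ has the same $j$ spokes and the other, $\overline T$, has $2j$.

The spokes of $P$ end at vertices of equal parity, so their versions of weight $0$ all have the same tag. By the symmetry that exchanges the tags, we may assume that they are plain. A rational frieze is determined by its quiddity and its value on one spoke. So $(T,d)$ and $(\overline T,\overline d)$ form a double exactly when $d=\overline d$, and $d$ can be any divisor of $j$. The $1$s of weight $0$ are the $3-j$ arcs of $P$ that are not spokes, together with its $j$ spokes if $d=1$.

By Lemma \ref{punct} there are $42$, $12$, $2$ quadrangulations with $j=1,2,3$. Hence
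\[\Phi_{D_6}=42z^3+12(z^3+z)+2(z^3+1).\]

This proves the table, and the right side of \eqref{deriv} equals $1300z^3+220z+20$. Lemma \ref{one} says that $\Phi_{E_7}(0)=0$. Therefore
\[\Phi_{E_7}=325z^4+110z^2+20z,\]
and $\Phi_{E_7}(1)=455$. By Lemma \ref{two} there are $4400-455=3945$ classes.
\end{proof}

\section{Classification of $\Y$-frieze patterns}\label{class}

Fix a $\Y$-frieze pattern $y$ of type $T_{2,q,r}$, and put $y_0=0$. On the arm of length $q$, choose positive rationals $a_j$ with
\[a_ja_{j+1}=1+y_1(j+\hf).\]
They are unique up to rescaling. Choose $a'$ on the other main arm in the same way. Every statement below about one main arm applies to both.

When a prime $\pi$ is fixed, $\nu$ denotes the $\pi$-adic valuation, \emph{unit} means $\pi$-adic unit, and $\equiv$ denotes congruence modulo $\pi$ between $\pi$-integral rationals.

The second part of our first lemma is proved for type $A$ in \cite[Section 4]{TW}. We adapt that proof, because we need to know how many rows it uses.

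\begin{lemma}\label{arm}
\begin{enumerate}
\item For $1\le\ell\le q$ we have $K_{\ell+1}>0$ and $y_\ell=K_{\ell-1}K_{\ell+1}$.
\item Every mixed product $a_ia_j$ with $|i-j|\le q$ is an integer.
\end{enumerate}
Consequently, for $0\le\ell\le q+1$, the number $K_\ell(t)$ is an integer if $\ell$ is even, and an integer combination of its leading entries if $\ell$ is odd.
\end{lemma}

\begin{proof}
Put $Y_\ell=K_{\ell-1}K_{\ell+1}$. By \eqref{dia} we have $1+Y_\ell(t)=K_\ell(t-\frac12)K_\ell(t+\frac12)$, and so
\[Y_\ell(t-\hf)Y_\ell(t+\hf)=(1+Y_{\ell-1}(t))(1+Y_{\ell+1}(t)).\]
The rows $y_\ell$ satisfy the same relation for $\ell<q$. Since $Y_0=0$ and $Y_1=y_1$, (1) follows by induction.

For (2), shift the indices so that the product is $a_1a_j$, with $j$ even and $2\le j\le q+1$. For $1\le k\le q+1$, the number $\eta_k=[0,k+1][1,k]$ belongs to the row $y_{k-1}$, so it is an integer. Put $G_k=[0,k][1,k]$. Then \eqref{rec} and \eqref{dia} give
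\[a_kG_k=1+\eta_{k-1}+\eta_k,\qquad G_k-G_{k-2}=a_{k-1}(\eta_{k-1}-\eta_{k-2}).\]
As $G_2=a_1$, the difference $G_j-a_1$ is an integer combination of $a_3,a_5,\dots,a_{j-1}$. Multiplying by $a_j$ and using induction on $j$ proves (2). The last statement follows from Lemma \ref{euler}.
\end{proof}

Put $x(t)=y_*(t)$ for $t\in\Z$. The relation at $*$ and Lemma \ref{arm} give
\[x(t)x(t+1)=1+y_o(t+\hf)=K_q(t)K_q(t+1).\]
So there is a positive rational $\lambda$ such that
\begin{equation}\label{lam}
K_q(t)=\lambda^{(-1)^t}x(t),\qquad u(t):=\frac{y_{q-1}(t)}{x(t)}=\lambda^{(-1)^t}K_{q-2}(t).
\end{equation}
Define $u'(t)$ likewise on the other main arm.

\begin{lemma}\label{u}
The numbers $u(t)$ and $u'(t)$ are integers.
\end{lemma}

\begin{proof}
The three products
\[u(t)x(t),\qquad u(t)u(t+1),\qquad u(t)x(t+2)\]
are integers. The first is $y_{q-1}(t)$ and the second is $1+y_{q-2}(t+\frac12)$. The third is $K_{q-2}(t)K_q(t+2)$. For even $q$ both of its factors are integers. For odd $q$, a leading entry of one factor and a leading entry of the other are at odd distance at most $q$, so Lemma \ref{arm} applies. The same holds for $u'$.

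The relation at $o$ reads
\[\bigl(x(t-1)x(t)-1\bigr)\bigl(x(t)x(t+1)-1\bigr)=(1+x)(1+xu)(1+xu'),\]
with the right side evaluated at $t$. Put $U=u+u'(1+xu)$. Subtracting $1$ and dividing by $x(t)$ gives
\begin{equation}\label{branch}
x(t-1)x(t)x(t+1)-x(t-1)-x(t+1)=1+(1+x(t))\,U(t).
\end{equation}

Suppose that $\nu(u(t))<0$ for some prime $\pi$. The three products show that
\[x(t)\equiv u(t+1)\equiv x(t+2)\equiv0.\]
Then $1+x(t)$ is a unit, so $U(t)$ is $\pi$-integral by \eqref{branch}. Since $1+xu$ is an integer, this forces $\nu(u'(t))<0$. Hence $u'(t+1)\equiv0$, and so $U(t+1)\equiv0$. Now \eqref{branch} at $t+1$ says that $0\equiv1$, a contradiction. The argument for $u'$ is symmetric.
\end{proof}

\begin{proposition}\label{match}
If $q$ is odd, then $a$ can be rescaled so that $K_q=x$, and all the $a_j$ are then integers. If $q$ is even, then $K_q=x$ for every choice of $a$.
\end{proposition}

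\begin{proof}
For odd $q$, rescale so that $\lambda=1$. The rows $K_q=x$ and $K_{q-2}=u$ are integral by Lemma \ref{u}, and the rows $K_{q-1}$ and $K_{q-3}$ are integral by Lemma \ref{arm}. Taking $i=j-q$ in \eqref{plu} shows that $a_j\in\Z$.

Let $q$ be even, so that the rows $K_q$ and $K_{q-2}$ are integral, and suppose that $\lambda\ne1$. Shifting $t$ by $1$ if necessary, we find a prime $\pi$ with $\nu(\lambda)<0$. By \eqref{lam} and Lemma \ref{u},
\[K_{q-2}(t)\equiv0\quad\text{for even }t,\qquad K_q(t)\equiv0\quad\text{for odd }t.\]
By \eqref{dia}, the product of any two consecutive terms of the row $K_{q-1}$ is then a unit. Since $q-1$ is odd, we can rescale $a$ so that every term of this row is a unit. Now \eqref{rec} gives
\[a_j\,K_{q-1}(t+\hf)=K_{q-2}(t)+K_q(t+1),\qquad j=t+\tfrac{q+1}2.\]
So all the $a_j$ are $\pi$-integral, and every second one is $\equiv0$. By Lemma \ref{euler}, $K_q(t)\equiv\pm1$ for all $t$, a contradiction.
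\end{proof}

From now on we assume that $K_q=K'_r=x$. For $s\in\Z+\frac12$ put
\[e(s)=K_{q-1}(s),\qquad e'(s)=K'_{r-1}(s),\qquad c(s)=\frac{y_o(s)}{e(s)e'(s)}.\]
We have $e(s)e(s+1)=1+y_{q-1}(s+\frac12)$, and similarly for $e'$. The relation at $o$ and Lemma \ref{arm} therefore give
\begin{equation}\label{c1}
c(s)c(s+1)=1+x(s+\hf),\qquad K_{q+1}=c\,e',\qquad K'_{r+1}=c\,e.
\end{equation}
Thus $c$ and the continuants of $a$ and $a'$ form a rational frieze with image $y$. We also have
\begin{equation}\label{c2}
x(s+\hf)\,c(s+2)=c(s)+e(s+1)e'(s+1),
\end{equation}
as one checks by multiplying both sides by $c(s+1)$.

It remains to rescale the even main arms so that this frieze becomes integral. If $q$ is even, let $g(s)$ be the greatest common divisor of the leading entries of $e(s)$, that is, the positive generator of the subgroup of $\mathbb Q$ that they span. If $q$ is odd, put $g(s)=1$. Define $g'(s)$ likewise. Then
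\[h(s)=c(s)g(s)g'(s)\]
is unchanged by rescaling the even main arms.

\begin{proposition}\label{h}
Every $h(s)$ is an integer.
\end{proposition}

\begin{proof}
Suppose that $\nu(h(s_0))<0$ for some prime $\pi$. Rescale so that $g(s_0)=g'(s_0)=1$. Call $s$ \emph{critical} if $\nu(c(s))<0$ and both $g(s)$ and $g'(s)$ are units. Then $s_0$ is critical.

Let $s$ be critical, and shift the indices of $a$ so that $e(s)=[1,q+1]$, with entries $a_2,\dots,a_q$. The entries $a_1,\dots,a_{q+1}$ of $K_{q+1}(s)$ are $\pi$-integral. For odd $q$ this is Proposition \ref{match}. For even $q$, the numbers $a_2,a_4,\dots,a_q$ are $\pi$-integral and one of them is a unit, so Lemma \ref{arm}(2) takes care of $a_1,a_3,\dots,a_{q+1}$. The same holds on the other main arm.

In particular $K_{q+1}(s)$, $K'_{r+1}(s)$, $e(s+1)$ and $e'(s+1)$ are $\pi$-integral. As $\nu(c(s))<0$, \eqref{c1} gives
\[e(s)\equiv e'(s)\equiv c(s+1)\equiv0.\]
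Hence $y_o(s+1)\equiv0$, so $x(s+\frac12)x(s+\frac32)\equiv1$, and $x(s+\frac12)=[1,q+2]$ is a unit. By \eqref{rec},
\[a_{q+2}\,x(s+\hf)=[1,q+1]+[1,q+3]=e(s)+c(s+1)e'(s+1)\equiv0.\]
Thus $a_{q+2}\equiv0$.

Next we show that $s+2$ is critical. By \eqref{c2} we have $\nu(c(s+2))<0$. If $q$ is even, then $e(s)\equiv0$ and Lemma \ref{euler}(2) show that $a_2$ cannot be the only unit among $a_2,a_4,\dots,a_q$. So $g(s+2)=\gcd(a_4,\dots,a_{q+2})$ is a unit. The same holds for $g'(s+2)$.

It follows that $s_0+2k$ is critical for every $k\ge0$. With the indices chosen for $s_0$, we obtain
\[a_{q+2}\equiv a_{q+4}\equiv a_{q+6}\equiv\dots\equiv0.\]
Take $k$ large. If $q$ is even, then $g(s_0+2k)\equiv0$. If $q$ is odd, then $e(s_0+2k)\equiv\pm1$ by Lemma \ref{euler}(1). Neither can happen at a critical point.
\end{proof}

\begin{theorem}\label{main}
For all $q,r\ge2$, the map $p:\Fr(T_{2,q,r})\to\YF(T_{2,q,r})$ is surjective.
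\end{theorem}

\begin{proof}
By Lemma \ref{arm}(2), the numbers $G=g(-\frac12)g(\frac12)$ and $G'=g'(-\frac12)g'(\frac12)$ are integers. By \eqref{c1},
\[h(-\hf)\,h(\hf)=(1+x(0))\,G\,G'.\]
Proposition \ref{h} therefore lets us write $h(\frac12)=d_0\,d\,d'$, with positive integers $d_0\mid1+x(0)$, $d\mid G$ and $d'\mid G'$.

Rescale the even main arms so that $g(\frac12)=d$ and $g'(\frac12)=d'$. On an odd arm this holds already, both sides being $1$. Now
\[g(\hf)=d,\qquad g(-\hf)=G/d,\qquad c(\hf)=d_0,\qquad c(-\hf)=(1+x(0))/d_0\]
are integers. For even $q$, the entries of $K_q(0)$ are exactly the leading entries of $e(-\frac12)$ and $e(\frac12)$, so they are integers. For odd $q$ this holds by Proposition \ref{match}. The same applies to the other main arm.

Regard $c$ as the sequence attached to the first arm, so that its continuants of lengths $2$ and $3$ are $x$ and $ee'$. On each of the three arms, of length $\ell$ say, we then have $K_\ell=x$, and $K_{\ell+1}$ is the product of the rows adjacent to $o$ on the other two arms. We have shown that the entries of $K_\ell(0)$ are integers on all three arms.

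Suppose that the same is true of $K_\ell(t)$. On a given arm, shift the indices so that $K_\ell(t)=[0,\ell+1]$. By \eqref{plu},
\[a_{\ell+1}=K_{\ell-1}(t-\hf)\,x(t+1)-K_{\ell+1}(t+\hf)\,K_{\ell-2}(t).\]
Here $x(t+1)$ is an integer. The other factors are polynomials in the entries already known to be integers; for $K_{\ell+1}(t+\frac12)$ we use those of the other two arms. So the entries of $K_\ell(t+1)$ are integers on all three arms. The same argument runs backwards in $t$. Hence $a$, $a'$ and $c$ are integral, and so is the whole frieze.
\end{proof}

\begin{example}\label{star}
Theorem \ref{main} fails for the star with eight leaves. Put $Q(u)=(1+u)^4(1+2u)^4$, and define positive rationals $u_t$ and $z_t$, for $t\in\Z$, by
\[u_0=2,\qquad u_1=4,\qquad z_t=2u_tu_{t+1}-1,\qquad z_{t-1}z_t=Q(u_t).\]
We claim that $u=u_t$ and $u'=u_{t+1}$ are even integers, and that $z=z_t$ divides $Q(u)$ and $Q(u')$. This holds for $t=0$, where $z=15$.

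Assume it for $t$. Then $z'=Q(u')/z$ is an integer. Since $u$ and $u'$ are even, $Q(u')\equiv1$ and $z\equiv-1\pmod{4u'}$. So $z'\equiv-1\pmod{4u'}$, and $u''=(z'+1)/(2u')$ is an even integer. Modulo $z'$ we have $2u'u''\equiv1$, and hence $(2u')^8Q(u'')\equiv16\,Q(u')\equiv0$. Thus $z'\mid Q(u'')$, which proves the claim for $t+1$. The step to $t-1$ is symmetric.

Give the centre the value $z_t$ at $t+\frac12$. Give four leaves the value $u_t$ at even $t$ and $2u_t$ at odd $t$, and do the opposite on the other four. This is a $\Y$-frieze pattern. It is not of the form $p(f)$, since in $p(f)$ all leaves carry the same row.
\end{example}

We now put Section \ref{equiv} and Theorem \ref{main} together.

\begin{corollary}\label{count}
We have $|\YF(D_n)|=|\YF(B_{n-1})|=\delta_n$ for $n\ge4$, and $|\YF(C_n)|=\gamma_n$ for $n\ge2$. In types $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ there are $868$, $3945$, $26952$, $112$, $21$ $\Y$-frieze patterns.
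\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{typeA}, the $\Y$-friezes of a simply laced finite type correspond to the $\Y$-equivalence classes of friezes, compatibly with diagram automorphisms. Types $D_n$, $C_n$ and $E_7$ are thus given by Propositions \ref{Dcount}, \ref{Ccount} and \ref{Ecount}.

In types $E_6$ and $E_8$ the map $p$ is bijective by Proposition \ref{fibre}. Passing to invariant patterns, it is also bijective in type $F_4$. Theorem \ref{typeE}(2) gives the three numbers.

Finally, in $p(f)$ every leaf adjacent to $o$ carries the row $x$. So every $\Y$-frieze of type $D_n$ is invariant, and is a $\Y$-frieze of type $B_{n-1}$. For $n=4$ it is also one of type $G_2$, and $\delta_4=35-10-4=21$.
\end{proof}

\begin{corollary}\label{onto}
Among the connected finite types, $p$ fails to be surjective exactly in types $B_n$ with $n\ge4$, $C_n$ with $n$ even (including $C_2=B_2$), and $G_2$.
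\end{corollary}

\begin{proof}
The simply laced types and $F_4$ were treated above, and $C_n$ in Proposition \ref{Ccount}. Type $G_2$ has $9$ friezes \cite{FP} and $21$ $\Y$-friezes.

The friezes of type $B_n$ are the pairs $(T,d)$ of type $D_{n+1}$ with $d^2=m$. So $p$ is surjective exactly when every class of triangulations of the punctured $(n+1)$-gon has a member with a square number of spokes.

For $n\ge4$, take $T$ with two spokes, ending at $0$ and $3$, and with ears at $1$ and $4$. Since $a_1=a_4=1$, the quiddity has no nontrivial integral rescaling. So $T$ is alone in its class, and $p$ is not surjective.

For $n=3$, the quiddities with $m=2$ or $3$ are, up to rotation and reflection, $(3,4,1,2)$, $(4,1,4,1)$ and $(3,1,3,2)$. They rescale to the quiddities $(6,2,2,1)$, $(2,2,2,2)$ and $(1,3,1,6)$, which have $m=1$, $4$ and $1$. So $p$ is surjective in type $B_3$.
\end{proof}

\begin{thebibliography}{BFGST}

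\bibitem[And]{And} L. Andritsch, \emph{A note on friezes of type $\Lambda_4$ and $\Lambda_6$}, arXiv:1802.08144.

\bibitem[ARS]{ARS} I. Assem, C. Reutenauer and D. Smith, \emph{Friezes}, Adv. Math. 225 (2010), 3134--3165.

\bibitem[BFGST]{BFGST} K. Baur, E. Faber, S. Gratz, K. Serhiyenko and G. Todorov, \emph{Friezes satisfying higher $\mathrm{SL}_k$-determinants}, with an appendix by M. Cuntz and P.-G. Plamondon, Algebra Number Theory 15 (2021); arXiv:1810.10562.

\bibitem[CC]{CC} J. H. Conway and H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem[Cox]{Cox} H. S. M. Coxeter, \emph{Frieze patterns}, Acta Arith. 18 (1971), 297--310.

\bibitem[dSG]{dSG} A. de Saint Germain, \emph{$\Y$-frieze patterns}, arXiv:2311.03073.

\bibitem[FP]{FP} B. Fontaine and P.-G. Plamondon, \emph{Counting friezes in type $D_n$}, J. Algebraic Combin. 44 (2016), 433--445.

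\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[GM]{GM} E. Gunawan and G. Muller, \emph{Superunitary regions of cluster algebras}, arXiv:2208.14521.

\bibitem[MOT]{MOT} S. Morier-Genoud, V. Ovsienko and S. Tabachnikov, \emph{$\mathrm{SL}_2(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations}, Enseign. Math. 61 (2015), 71--92.

\bibitem[MR]{MR} K. Matsuzaki and T. Resnick, \emph{Arithmetic Y-frieze patterns of width 3 and 4}, arXiv:2508.15330.

\bibitem[SZ]{SZ} I. Short and A. Zabolotskii, \emph{All Y-friezes come from $\mathrm{SL}_2$-friezes}, arXiv:2607.06767.

\bibitem[TW]{TW} H. C. H. Tsang and J. Wilson, \emph{Triangulated polygons and $\Y$-frieze patterns}, arXiv:2608.29655.

\bibitem[Zh]{Zh} R. Zhang, \emph{Positive integral points on acyclic cluster varieties}, arXiv:2503.08800.

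\end{thebibliography}

\end{document}
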